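\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entropy and stratification of 1/2-harmonic maps]
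{An entropy proof of the quantitative stratification theorem for 1/2-harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the sharp volume estimates and the
rectifiability of the singular strata of stationary 1/2-harmonic maps, which
Guo-Jiang-Wang-Xiang-Zheng obtained through the theory of Naber-Valtorta. We observe
a random point of a stratum through Gaussian noise of decreasing size, and estimate
its conditional covariance matrices by the monotonicity formula. An entropy
inequality then gives the volume estimates. The martingale convergence theorem gives
the rectifiability and the uniqueness of the plane of symmetry. No Reifenberg type
theorem, inductive covering or defect measure is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Since the work of Da Lio and Rivi\`ere \cite{DR}, $1/2$-harmonic maps have served as
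a basic model of a nonlocal geometric variational problem. Through the extension
method \cite{CS} they are also tied to minimal surfaces and harmonic maps with free
boundary; see \cite{MPS,MS} and the references therein.

This paper is concerned with the size and the structure of their singular strata. Let
$N\subset\R^d$ be a smooth compact submanifold without boundary, let
$\Omega\subset\R^n$ be bounded and open, and put
$\gamma_n=\pi^{-\frac{n+1}2}\Gamma(\frac{n+1}2)$. We write
$\widehat H^{1/2}(\Omega,N)$ for the set of measurable maps $u:\R^n\to N$ whose energy
\[
\mathcal E(u,\Omega)=\frac{\gamma_n}{4}
\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}
\frac{|u(x)-u(y)|^2}{|x-y|^{n+1}}\,dx\,dy
\]
is finite, and $\widehat H^{1/2}_\La(\Omega,N)$ for those with
$\mathcal E(u,\Omega)<\La$.

\begin{definition}
Let $\pi_N$ be the nearest point projection onto $N$. A map
$u\in\widehat H^{1/2}(\Omega,N)$ is a \emph{stationary $1/2$-harmonic map} if
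\[
\frac{d}{dt}\Big|_{t=0}\mathcal E\big(\pi_N(u+t\varphi),\Omega\big)
=\frac{d}{dt}\Big|_{t=0}\mathcal E\big(u\circ(\mathrm{id}+t\phi),\Omega\big)=0
\]
for all $\varphi\in C_c^\infty(\Omega,\R^d)$ and $\phi\in C_c^\infty(\Omega,\R^n)$.
\end{definition}

Such a map is smooth outside a closed $\HH^{n-1}$-null set \cite{MS}, and
singularities occur even for minimizers \cite{MP}. Finer information comes from the
quantitative strata, introduced for harmonic maps by Cheeger and Naber \cite{CN}.
Naber and Valtorta \cite{NV17} proved sharp volume estimates and rectifiability for
these sets, and simplified their argument in \cite{NV18}. Guo, Jiang, Wang, Xiang and
Zheng \cite{GJWXZ} carried the theory over to $1/2$-harmonic maps. He, Xiang and Zheng
\cite{HXZ} then treated sphere-valued maps of the other fractional orders.

These proofs have three parts. The first bounds Jones' $\beta_2$ numbers by the drop of
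the monotone quantity. The second is a pair of Reifenberg type theorems, proved by
constructing approximating manifolds. The third is a covering argument with good and
bad balls and an induction on the energy. The second part can be improved or replaced
by other theorems on $\beta_2$ numbers \cite{AT,ENV,Mis}; see \cite{DV} for a recent
account. Our aim is to remove the second and third parts altogether.

The strata $S^k_{\ep,r}(u)$, $S^k_\ep(u)$ and $S^k(u)$ are recalled in Definition
\ref{def:strata}. We give a new proof of the main theorem of \cite{GJWXZ}, which is
Theorem 1.3 there.

\begin{theorem}[Stratification of stationary $1/2$-harmonic maps]\label{thm:main}
Let $u\in\widehat H^{1/2}_\La(D_8,N)$ be a stationary $1/2$-harmonic map, let
$k\in\{0,\dots,n\}$ and let $\ep>0$. There is a constant $C_\ep=C_\ep(n,N,\La,\ep)$
such that the following assertions hold.
\begin{enumerate}
\item For all $r\in(0,1]$,
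\[
\Vol\big(D_r(S^k_{\ep}(u))\cap D_1\big)\le
\Vol\big(D_r(S^k_{\ep,r}(u))\cap D_1\big)\le C_\ep r^{n-k}.
\]
\item $S^k_\ep(u)$ is upper Ahlfors $k$-regular in the interior:
\[
\HH^k\big(S^k_\ep(u)\cap D_2\cap D_r(x)\big)\le C_\ep r^k
\qquad\text{for all }x\in\R^n,\ r>0.
\]
The ball $D_2$ may be replaced by any compact subset of $D_8$, on which the constant
then also depends.
\item $S^k_\ep(u)$ and $S^k(u)$ are $k$-rectifiable.
\item For $\HH^k$-almost every $x\in S^k(u)$, there is exactly one $k$-plane
$V\subset\R^n$ with respect to which all tangent maps of $u$ at $x$ are $k$-symmetric.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{GJWXZ} also calls $S^k(u)$ upper Ahlfors regular. The proof
there yields this property only for $S^k_\ep(u)$, in the interior and with a constant
depending on $\ep$, which is assertion (2). The later paper \cite[Theorem 1.2]{HXZ}
also claims it only for $S^k_\ep(u)$. By (2), $S^k(u)$ is an increasing union of
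locally upper Ahlfors regular sets. We do not prove a bound that is uniform in $\ep$,
and we know of no proof of one.
\end{remark}

We now describe the proof. Choose a point $X$ at random from a probability measure
$\mu$ on the stratum, and observe it repeatedly with independent Gaussian errors of
size $\rho_j=2^{-j/2}R$. Let $A_j$ be the covariance matrix of $X$ given the first $j$
observations, divided by $\rho_{j+1}^2$.
\begin{enumerate}
\item By the monotonicity formula, the $n-k$ smallest eigenvalues of $A_j$ have
summable expectations. This holds for every $\mu$, with no smallness or density
assumption, which is why no induction is needed.
\item Up to these eigenvalues and a telescoping term, each observation reveals at most
$\frac k2\log2$ of information about $X$. Hence the stratum contains at most
$C(R/r)^k$ points at mutual distance $2r$ in a ball of radius $R$.
\item For the Hausdorff measure, the inequality in (2) is sharp up to a constant. Its
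deficit is then summable, and this forces $A_j$ to converge to a projection of rank
$k$. The range of the limit is the plane $V$, and rectifiability follows from a cone
condition.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{lem:nondeg} is a variant of
\cite[Lemma 3.11]{GJWXZ}, which goes back to \cite{NV18}. Lemma \ref{lem:cov} is the
$L^2$-subspace approximation argument of \cite[Theorem 7.1]{NV17}, applied to a
conditional law instead of the restriction of $\mu$ to a ball. The observation scheme
is a discrete form of Eldan's stochastic localization \cite{El}, in the formulation of
El Alaoui and Montanari \cite{EM}, who also use the two classical bounds of Lemma
\ref{lem:gauss}. The telescoping in Proposition \ref{prop:entropy} is modelled on the
concavity of entropy power \cite{Co,Vi}. Wu and Verd\'u \cite{WV} related the error of
Gaussian estimation to the dimension of a measure. As far as we know, Propositions
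\ref{prop:entropy} and \ref{prop:conv} and their use for singular sets are new.

Section \ref{sec:mono} recalls the monotonicity formula and derives the one property of
the strata that we need. Section \ref{sec:entropy} proves the entropy inequality and
the convergence of $A_j$; it does not involve the map $u$. Section \ref{sec:cov} applies
these results to measures on a stratum, and Section \ref{sec:proof} completes the
proof. Apart from textbook facts, the only result we quote is Theorem \ref{thm:mono}.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $D_r(x)$ is an open ball in $\R^n$, $D_r=D_r(0)$, and
$D_r(S)=\{x:\dist(x,S)\le r\}$.
\item For $x\in\R^n$ we put $\bx=(x,0)$. The open upper half ball about $\bx$ is
$B_r^+(\bx)$, and $B_r^+=B_r^+(0)$. A general point of $\R^{n+1}_+$ is written $\by$.
\item $\PP_\ell$ is the compact set of orthogonal projections of $\R^n$ of rank $\ell$;
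it is empty for $\ell=n+1$. If $e_1,\dots,e_\ell$ is an orthonormal basis of the range
of $P\in\PP_\ell$, then $|P\na U|^2=\sum_i|\partial_{e_i}U|^2$.
\item Symmetric matrices are ordered as quadratic forms.
\item $C$ denotes constants depending only on $n$, and $C_\ep$ constants depending only
on $n,N,\La,\ep$.
\end{itemize}

\section{Monotonicity formula and quantitative stratification}\label{sec:mono}

\subsection{Monotonicity formula}
The Poisson extension of a bounded map $u$ is
\[
u^e(x,z)=\gamma_n\int_{\R^n}\frac{z\,u(y)}{(|x-y|^2+z^2)^{\frac{n+1}2}}\,dy,
\qquad z>0.
\]
It is harmonic, it is bounded by $\|u\|_{L^\infty}$, and $u^e(\cdot,z)\to u$ almost
everywhere as $z\to0$.

\begin{theorem}[{\cite[Lemma 2.9 and Section 2]{MPS}}]\label{thm:mono}
Let $u\in\widehat H^{1/2}(\Omega,N)$ be a stationary $1/2$-harmonic map, let
$x\in\Omega$, and put $\Theta(x,r)=\frac12r^{1-n}\int_{B_r^+(\bx)}|\na u^e|^2$.
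\begin{itemize}
\item[(i)] If $D_{3r}(x)\subset\Omega$, then
$\Theta(x,r)\le Cr^{1-n}\mathcal E(u,D_{2r}(x))$.
\item[(ii)] If $0<\rho<r<\dist(x,\Omega^c)$, then
\[
\Theta(x,r)-\Theta(x,\rho)=\int_{B_r^+(\bx)\setminus B_\rho^+(\bx)}
\frac{|(\by-\bx)\cdot\na u^e|^2}{|\by-\bx|^{n+1}}\,d\by.
\]
\end{itemize}
\end{theorem}

From now on $u$, $k$ and $\ep$ are as in Theorem \ref{thm:main}. For
$x\in\overline{D_2}$ we define a nonnegative $n\times n$ matrix $Q$ and a number $W$ by
\begin{align*}
Q(x,\rho)_{\alpha\beta}&=\rho^{1-n}\int_{B_\rho^+(\bx)}
\partial_\alpha u^e\cdot\partial_\beta u^e\,d\by,&&0<\rho\le2,\\
W(x,\rho)&=\rho^{-n-1}\int_{B_\rho^+(\bx)\cap B_2^+(\bx)}
|(\by-\bx)\cdot\na u^e|^2\,d\by,&&\rho>0.
\end{align*}
Theorem \ref{thm:mono} with $r=2$ gives
\begin{equation}\label{eq:bounds}
\tr Q(x,\rho)\le C\La,\qquad
\int_{B_2^+(\bx)}\frac{|(\by-\bx)\cdot\na u^e|^2}{|\by-\bx|^{n+1}}\,d\by\le C\La .
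\end{equation}
In any sequence of the form $(2^{-j/2}a)^{-n-1}$, the terms with $2^{-j/2}a>|\by-\bx|$
add up to at most $2|\by-\bx|^{-n-1}$. Hence \eqref{eq:bounds} implies
\begin{equation}\label{eq:Wsum}
\sum_{j\in\mathbb Z}W(x,2^{-j/2}a)\le C\La\quad\text{for all }a>0,
\qquad\text{and}\qquad\lim_{\rho\to0}W(x,\rho)=0.
\end{equation}
It is also clear from the definition that
\begin{equation}\label{eq:incl}
Q(x',\rho')\le(\rho/\rho')^{n-1}Q(x,\rho)\qquad\text{if }D_{\rho'}(x')\subset D_\rho(x).
\end{equation}

\subsection{Quantitative symmetry}
We use the definitions of \cite{GJWXZ}. A map $h$ on $\R^n$ is \emph{$\ell$-symmetric}
with respect to an $\ell$-dimensional subspace $V\subset\R^n$ if it is homogeneous of
degree zero and invariant under translations by $V$. A map $h:\R^{n+1}_+\to\R^d$ with
these two properties is called \emph{boundary $\ell$-symmetric}.

\begin{definition}[Quantitative stratification]\label{def:strata}
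The map $u$ is \emph{$(\ell,\ep)$-symmetric} on $D_s(x)$ if some boundary
$\ell$-symmetric $h$ satisfies
\[
\frac1{|B_1^+|}\int_{B_1^+}|u^e(\bx+s\by)-h(\by)|^2\,d\by\le\ep .
\]
The set $S^k_{\ep,r}(u)$ consists of the points $x\in D_8$ such that $u$ is
$(k+1,\ep)$-symmetric on none of the balls $D_s(x)$ with $r\le s<1$. Finally,
\[
S^k_\ep(u)=\bigcap_{r>0}S^k_{\ep,r}(u),\qquad S^k(u)=\bigcup_{\ep>0}S^k_\ep(u).
\]
\end{definition}

Put $u_{x,s}=u(x+s\,\cdot)$. A \emph{tangent map} of $u$ at $x$ is a weak limit, in
$\widehat H^{1/2}(D_L)$ for every $L$, of a sequence $u_{x,s_i}$ with $s_i\to0$. Tangent
maps exist. Indeed, by Theorem \ref{thm:mono} the maps $u_{x,s}^e$ are bounded in
$H^1(B_{2L}^+)$ as $s\to0$. Their traces are thus bounded in $H^{1/2}(D_{2L})$, and
hence in $\widehat H^{1/2}(D_L)$, because $N$ is bounded. For $x\in\overline{D_2}$,
$s\le2$ and $P\in\PP_\ell$, a change of variables gives
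\begin{equation}\label{eq:scale}
\int_{B_1^+}\big(|\by\cdot\na u^e_{x,s}|^2+|P\na u^e_{x,s}|^2\big)\,d\by
=W(x,s)+\tr\big(Q(x,s)P\big).
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
Let $U_i:\R^{n+1}_+\to\R^d$ be uniformly bounded harmonic functions, let $P_i\to P$ in
$\PP_\ell$, and suppose that
$\int_{B_1^+}(|\by\cdot\na U_i|^2+|P_i\na U_i|^2)\to0$. Then a subsequence converges,
pointwise and in $L^2(B_1^+)$, to a map that is boundary $\ell$-symmetric with respect
to the range of $P$.
\end{lemma}

\begin{proof}
A subsequence converges to a harmonic function $h$, smoothly on compact subsets of
$\R^{n+1}_+$, and in $L^2(B_1^+)$ by dominated convergence. By Fatou's lemma,
$\by\cdot\na h$ and $P\na h$ vanish in $B_1^+$. By analyticity they vanish in
$\R^{n+1}_+$.
\end{proof}

The next lemma says that, at a point of the stratum, the energy cannot be small in
$k+1$ directions.

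\begin{lemma}[Nondegeneracy]\label{lem:nondeg}
There is $\delta=\delta(n,N,\La,\ep)\in(0,1)$ such that, if $0<\rho\le1$ and
$x\in S^k_{\ep,\delta\rho}(u)\cap\overline{D_2}$, then
\begin{equation}\label{eq:nondeg}
\tr\big(Q(x,\rho)P\big)\ge\delta\qquad\text{for all }P\in\PP_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
There is $\eta=\eta(n,N,\ep)\in(0,1)$ such that $u$ is $(k+1,\ep)$-symmetric on $D_s(x)$
whenever the quantity \eqref{eq:scale} is at most $2\eta$ for some $P\in\PP_{k+1}$.
Otherwise the rescaled extensions of a sequence of counterexamples would contradict
Lemma \ref{lem:compact}.

Fix an integer $m>C\La/\eta$, with $C$ as in \eqref{eq:Wsum}, and let
$\delta=2^{-mn}\eta$. By \eqref{eq:Wsum}, one of the radii $s=2^{-i}\rho$ with
$1\le i\le m$ satisfies $W(x,s)\le\eta$. Since $\delta\rho\le s<1$, the map $u$ is not
$(k+1,\ep)$-symmetric on $D_s(x)$. So for every $P\in\PP_{k+1}$, by \eqref{eq:incl},
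\[
\eta<\tr\big(Q(x,s)P\big)\le2^{m(n-1)}\tr\big(Q(x,\rho)P\big).\qedhere
\]
\end{proof}

Fix this $\delta$. For $0\le r<1$, let $\Sigma_r$ be the set of $x\in\overline{D_2}$ that
satisfy \eqref{eq:nondeg} for every $\rho\in(r,1]$. It is compact, since $Q$ is
continuous in $x$. We have $\Sigma_0\subset\Sigma_r$, and Lemma \ref{lem:nondeg} gives
\begin{equation}\label{eq:Sigma}
S^k_{\ep,\delta r}(u)\cap\overline{D_2}\subset\Sigma_r\quad(0<r<1),\qquad
S^k_\ep(u)\cap\overline{D_2}\subset\Sigma_0 .
\end{equation}

\section{Entropy inequality and convergence of covariances}\label{sec:entropy}

In this section $\mu$ is any Borel probability measure supported in a closed ball of
radius $R$ in $\R^n$, and $m(\rho)=\sup_x\mu(D_\rho(x))$. Let $X$ have law $\mu$, and let
$Z_1,Z_2,\dots$ be standard Gaussian vectors, independent of each other and of $X$. Put
\[
\rho_j=2^{-j/2}R,\qquad Y_j=X+\rho_jZ_j,\qquad
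A_j=\rho_{j+1}^{-2}\Cov(X\mid\F_j),
\]
where $\F_j$ is the $\sigma$-algebra generated by $Y_1,\dots,Y_j$ and $\F_0$ is trivial.
Each $A_j$ is a bounded, $\F_j$-measurable, nonnegative matrix, and $\tr A_0\le2$. If
$\la_1\ge\dots\ge\la_n$ are the eigenvalues of $A_j$, we set
\[
\sigma_j=\sum_{i\le k}\frac{(1-\la_i)^2}{1+\la_i},\qquad \tau_j=\sum_{i>k}\la_i .
\]
Thus $\sigma_j+\tau_j=0$ exactly when $A_j\in\PP_k$. The quantity $\tau_j$ plays the role
of a squared Jones number.

\subsection{Entropy inequality}
Write $H(Y)=-\int p\log p$ for the entropy of a random vector with density $p$. We use
three standard facts \cite[Chapter 8]{CT}:
\begin{itemize}
\item the chain rule $H(Y,Y')=H(Y)+H(Y'\mid Y)$;
\item further conditioning does not increase entropy;
\item among random vectors with a given covariance, the Gaussian has the largest entropy.
\end{itemize}
All entropies below are finite, since the densities are bounded and have second moments.

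\begin{lemma}\label{lem:gauss}
Let $X'$ be a bounded random vector with covariance $A$, and let $Z$ be an independent
standard Gaussian vector. Then
\[
H(X'+Z)\le H(Z)+\tfrac12\log\det(I+A),\qquad
\E\Cov(X'\mid X'+Z)\le A(I+A)^{-1}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $X'+Z$ has covariance $I+A$. For the second, assume
$\E X'=0$. In each direction, the conditional expectation predicts $X'$ at least as well
in $L^2$ as the linear predictor $A(I+A)^{-1}(X'+Z)$. The error of the latter is
$(I+A)^{-1}(X'-AZ)$, whose covariance is $(I+A)^{-2}(A+A^2)=A(I+A)^{-1}$.
\end{proof}

Apply the lemma conditionally on $\F_j$, with $X'=X/\rho_{j+1}$ and $Z=Z_{j+1}$. Put
$H_j=H(\rho_jZ_j)$ and $\psi(\la)=2\la/(1+\la)$. Since $\rho_{j+1}^2=2\rho_{j+2}^2$, we
obtain
\begin{gather}
H(Y_{j+1}\mid\F_j)\le H_{j+1}+\tfrac12\E\log\det(I+A_j),\label{eq:one}\\
\Delta_j:=\psi(A_j)-\E[A_{j+1}\mid\F_j]\ge0.\label{eq:Delta}
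\end{gather}

\begin{proposition}[Entropy inequality]\label{prop:entropy}
For every $J\ge1$,
\begin{equation}\label{eq:entropy}
0\le\sum_{j=0}^{J-1}\E\Big[\frac{\sigma_j}4+\tr\Delta_j\Big]
\le2\log\Big(m(\rho_J)\frac{R^k}{\rho_J^k}\Big)+2\sum_{j=0}^{J-1}\E\tau_j+C .
\end{equation}
\end{proposition}

\begin{proof}
We bound the sum of $\E\log\det(I+A_j)$ over $0\le j<J$ from both sides.

\textbf{Step 1} (Lower bound). The density of $Y_J$ is the convolution of $\mu$ with a
Gaussian of width $\rho_J$. Summing over a lattice of balls of radius $\rho_J$, we see
that it is at most $C\rho_J^{-n}m(\rho_J)$. Hence $H(Y_J)-H_J\ge-\log m(\rho_J)-C$.
Moreover,
\[
\sum_{j=0}^{J-1}H(Y_{j+1}\mid\F_j)=H(Y_1,\dots,Y_J)
\ge H(Y_J)+H(Y_1,\dots,Y_{J-1}\mid X,Y_J),
\]
and the last term equals $H_1+\dots+H_{J-1}$. Together with \eqref{eq:one}, this gives
\begin{equation}\label{eq:lower}
\sum_{j=0}^{J-1}\E\log\det(I+A_j)\ge-2\log m(\rho_J)-C .
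\end{equation}

\textbf{Step 2} (Upper bound). For $\la\ge0$ let $f(\la)=\log(1+\la)+\psi(\la)-\la$. Then
\begin{equation}\label{eq:f}
f(\la)\le2\la\qquad\text{and}\qquad f(\la)\le\log2-\frac{(1-\la)^2}{4(1+\la)} .
\end{equation}
The first bound follows from $\log(1+\la)\le\la$. For the second, note that
$f(1)=\log2$ and
\[
f'(t)=(1-t)\frac{2+t}{(1+t)^2},
\]
where the fraction is at least $\frac1{2(1+\la)}$ for $t$ between $1$ and $\la$.

Use the second bound in \eqref{eq:f} for the $k$ largest eigenvalues of $A_j$ and the
first for the others. By \eqref{eq:Delta},
\begin{align*}
\E\log\det(I+A_j)&=\E\tr f(A_j)+\E\tr A_j-\E\tr\psi(A_j)\\
&\le k\log2+\E\Big[2\tau_j-\frac{\sigma_j}4-\tr\Delta_j\Big]+\E\tr A_j-\E\tr A_{j+1}.
\end{align*}
Sum over $0\le j<J$. The last two terms telescope to at most $\tr A_0\le2$, and
$J\log2=2\log(R/\rho_J)$. Comparing with \eqref{eq:lower} gives \eqref{eq:entropy}.
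\end{proof}

\subsection{Convergence of covariances}
When the right hand side of \eqref{eq:entropy} stays bounded, the terms in the middle
are summable. This suffices for the convergence of $A_j$.

\begin{proposition}\label{prop:conv}
Suppose that $\sup_j\rho_j^{-k}m(\rho_j)<\infty$ and $\sum_j\E\tau_j<\infty$. Then almost
surely $A_j$ converges to an element of $\PP_k$.
\end{proposition}

\begin{proof}
Put $e_j=\sigma_j+\tau_j+\tr\Delta_j$. By \eqref{eq:entropy}, $\sum_j\E e_j<\infty$. So
almost surely $\sum_je_j<\infty$, the sequence $A_j$ is bounded, and all its limit points
lie in $\PP_k$. We must show that there is only one limit point.

Fix a unit vector $v$ and let $F(A)=(1+|v-Av|^2)^{1/2}$. This function of $A$ is convex,
and $1$-Lipschitz for the operator norm. Jensen's inequality and \eqref{eq:Delta} give
\[
\E[F(A_{j+1})\mid\F_j]\ge F\big(\psi(A_j)-\Delta_j\big)\ge F(\psi(A_j))-\tr\Delta_j .
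\]
Let $v_i$ be the coordinates of $v$ in an orthonormal eigenbasis of $A_j$. Since
$1-\psi(\la)=\frac{1-\la}{1+\la}$, we have
\[
F(A_j)^2-F(\psi(A_j))^2=\sum_iv_i^2(1-\la_i)^2\,\frac{\la_i(2+\la_i)}{(1+\la_i)^2}\ge0 .
\]
For each $i$ we also have
$F(A_j)\ge|v_i|\big(1+(1-\la_i)^2\big)^{1/2}\ge|v_i|(1+\la_i)/3$. Dividing by $F(A_j)$,
we find
\[
F(A_j)-F(\psi(A_j))\le3\sum_i\frac{(1-\la_i)^2}{1+\la_i}\cdot
\frac{\la_i(2+\la_i)}{(1+\la_i)^2}\le3\sigma_j+6\tau_j ,
\]
because the $i$-th summand is at most $\frac{(1-\la_i)^2}{1+\la_i}$ and at most $2\la_i$.

It follows that $F(A_j)+6\sum_{i<j}e_i$ is a nonnegative submartingale. It is bounded in
$L^1$: from $\la\le3+\frac{(1-\la)^2}{1+\la}$ we get $F(A_j)\le2+\la_1\le5+e_j$. By Doob's
theorem it converges almost surely. Hence almost surely $|v-A_jv|$ converges for every
$v$ in a countable dense set of unit vectors. Any two limit points $P,P'\in\PP_k$ then
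satisfy $|v-Pv|=|v-P'v|$ for all $v$. So they have the same range, and $P=P'$.
\end{proof}

\section{Covariance estimates on the singular strata}\label{sec:cov}

We now apply Section \ref{sec:entropy} to a probability measure $\mu$ with support
\[
K\subset\Sigma_r\cap\overline{D_R(x_0)},\qquad 0\le r<R\le\tfrac12,\quad x_0\in\R^n .
\]
For $j\ge1$, let $\xi_j$ be the point of $K$ nearest to $Y_j$, with ties broken in
lexicographic order, and put $Q_j=Q(\xi_j,\rho_j)$. Both are $\F_j$-measurable. Since
$X\in K$,
\begin{equation}\label{eq:near}
|X-\xi_j|\le2|X-Y_j|=2\rho_j|Z_j| .
\end{equation}

\begin{lemma}\label{lem:cov}
We have
\[
\sum_{j\ge1}\E\tr(Q_jA_j)\le C\La\qquad\text{and}\qquad
\sum_{j\ge0,\ \rho_j>r}\E\tau_j\le2+\frac{C\La}{\delta}.
\]
\end{lemma}

\begin{proof}
Fix $\by\in\R^{n+1}_+$ and write $\mathbf X=(X,0)$. The conditional variance of
$\mathbf X\cdot\na u^e(\by)$ is at most its mean square distance from the constant
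$\by\cdot\na u^e(\by)$. That is,
\[
\sum_{\alpha,\beta=1}^n\Cov(X\mid\F_j)_{\alpha\beta}\,
\partial_\alpha u^e(\by)\cdot\partial_\beta u^e(\by)
\le\E\big[\,|(\by-\mathbf X)\cdot\na u^e(\by)|^2\bigm|\F_j\big].
\]
Put $a_j=1+2|Z_j|$. By \eqref{eq:near} and $|X-\xi_j|\le2R\le1$, the half ball of radius
$\rho_j$ about $(\xi_j,0)$ lies in $B^+_{a_j\rho_j}(\mathbf X)\cap B_2^+(\mathbf X)$.
Integrating over that half ball and taking expectations, we get
\[
\E\tr(Q_jA_j)\le2\,\E\big[a_j^{n+1}W(X,a_j\rho_j)\big]
=2\,\E\big[a_1^{n+1}W(X,a_1\rho_j)\big].
\]
The equality holds because $(X,Z_j)$ and $(X,Z_1)$ have the same law. Summing over $j$ and
using \eqref{eq:Wsum} proves the first estimate, since $\E a_1^{n+1}\le C$.

For the second estimate we may assume $k<n$. Let $j\ge1$ and $\rho_j>r$. Let
$P\in\PP_{k+1}$ be the projection onto the span of eigenvectors of $A_j$ for
$\la_1,\dots,\la_{k+1}$. Then $A_j\ge\la_{k+1}P$. As $\xi_j\in\Sigma_r$,
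\[
\tr(Q_jA_j)\ge\la_{k+1}\tr(Q_jP)\ge\delta\la_{k+1}\ge\delta\tau_j/n .
\]
The remaining term is $\tau_0\le\tr A_0\le2$.
\end{proof}

The volume estimate comes from taking $\mu$ uniform on a finite set.

\begin{proposition}[Packing estimate]\label{prop:pack}
If $0<r<R\le\frac12$ and $x_0\in\R^n$, then $\Sigma_r\cap\overline{D_R(x_0)}$ can be
covered by at most $C_\ep(R/r)^k$ balls of radius $2r$. Consequently,
\begin{equation}\label{eq:ahlfors}
\HH^k\big(\Sigma_0\cap\overline{D_R(x_0)}\big)\le C_\ep R^k
\qquad\text{for all }x_0\in\R^n,\ R>0 .
\end{equation}
\end{proposition}

\begin{proof}
Take a maximal subset of $\Sigma_r\cap\overline{D_R(x_0)}$ with mutual distances at least
$2r$, and let $M$ be its cardinality. The $M$ balls of radius $2r$ about these points form
a covering. If $M\ge1$, let $\mu$ be the uniform probability measure on these points, and
let $J\ge1$ be the first index with $\rho_J\le r$. Then $m(\rho_J)\le1/M$ and
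$\rho_J>r/2$. By Proposition \ref{prop:entropy} and Lemma \ref{lem:cov},
\[
0\le2\log\Big(\frac1M\Big(\frac{2R}r\Big)^k\Big)+\frac{C\La}\delta+C ,
\]
so $M\le C_\ep(R/r)^k$. Since $\Sigma_0\subset\Sigma_r$, letting $r\to0$ gives
\eqref{eq:ahlfors} for $R\le\frac12$. For larger $R$, cover $\overline{D_2}$ by $C$ balls
of radius $\frac12$.
\end{proof}

The planes of symmetry come from taking $\mu$ to be the Hausdorff measure.

\begin{proposition}[Existence of the plane]\label{prop:plane}
For $\HH^k$-almost every $x\in\Sigma_0$ there is $P_x\in\PP_k$ such that
\begin{equation}\label{eq:plane}
\lim_{\rho\to0}\tr\big(Q(x,\rho)P_x\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat a set $E=\Sigma_0\cap\overline{D_{1/2}(x_0)}$ with $\HH^k(E)>0$. Take
$r=0$, $R=\frac12$ and $\mu=\HH^k|_E/\HH^k(E)$. By \eqref{eq:ahlfors} and Lemma
\ref{lem:cov}, Proposition \ref{prop:conv} applies. So almost surely $A_j\to P$ for a
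random $P\in\PP_k$. By Lemma \ref{lem:cov}, also $\tr(Q_jA_j)\to0$ almost surely.

It remains to move the center from $\xi_j$ to $X$. Put
\[
q_j=\tr\big(Q(X,\rho_j/2)A_{j-1}\big),\qquad G_j=\{|Z_j|\le\tfrac14\}.
\]
On $G_j$ we have $Q(X,\rho_j/2)\le2^{n-1}Q_j$, by \eqref{eq:near} and \eqref{eq:incl}. As
$Q$ is bounded and $A_j-A_{j-1}\to0$, it follows that $q_j\mathbf 1_{G_j}\to0$ almost
surely. So for each $t>0$, almost surely only finitely many of the events
$\{q_j>t\}\cap G_j$ occur. By L\'evy's conditional Borel-Cantelli lemma
\cite[Section 4.3]{Du}, their conditional probabilities given $X,Z_1,\dots,Z_{j-1}$ are
then almost surely summable. These conditional probabilities equal
$\mathbb P(G_1)\mathbf 1_{\{q_j>t\}}$. Hence $q_j\to0$ almost surely.

Thus almost surely $\tr(Q(X,\rho_j/2)P)\to0$, and by \eqref{eq:incl},
$\tr(Q(X,\rho)P)\to0$ as $\rho\to0$. By Fubini's theorem, for $\mu$-almost every $x$ this
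happens with $X=x$ for at least one value of the sequence $(Z_j)$. Let $P_x$ be the
corresponding value of $P$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove the assertions inside $D_2$ for fixed $\ep$.

\medskip
\textbf{Step 1} (Volume estimates). The first inequality in (1) follows from
$S^k_\ep(u)\subset S^k_{\ep,r}(u)$. The second is trivial for $r\ge\delta/2$, so let
$r<\delta/2$. By \eqref{eq:Sigma} and Proposition \ref{prop:pack} with $R=\frac12$, the set
$S^k_{\ep,r}(u)\cap D_2\subset\Sigma_{r/\delta}$ is covered by $C_\ep r^{-k}$ balls of
radius $2r/\delta$. The concentric closed balls of radius $3r/\delta$ cover
$D_r(S^k_{\ep,r}(u))\cap D_1$. This proves (1). The estimate in (2) follows from
\eqref{eq:Sigma} and \eqref{eq:ahlfors}.

\medskip
\textbf{Step 2} (Rectifiability). Let $\eta=2^{-n-8}\delta$. For an integer $i\ge1$ and
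$P$ in a countable dense subset of $\PP_k$, define
\[
E_{P,i}=\big\{x\in\Sigma_0:\ W(x,\rho)+\tr(Q(x,\rho)P)\le\eta
\ \text{ for all }0<\rho\le1/i\big\}.
\]
By \eqref{eq:bounds}, \eqref{eq:Wsum} and \eqref{eq:plane}, these sets cover
$\HH^k$-almost all of $\Sigma_0$. Let $x,x'\in E_{P,i}$ with
$0<\rho=|x'-x|\le\frac1{2i}$. Put $e=(x'-x)/\rho$, $w=e-Pe$ and $Q=Q(x,\rho)$. We have
\[
\rho\,\partial_eu^e=(\by-\bx)\cdot\na u^e-(\by-\bx')\cdot\na u^e
\]
and $B_\rho^+(\bx)\subset B_{2\rho}^+(\bx')$. Therefore
\[
\langle Qe,e\rangle\le2W(x,\rho)+2^{n+2}W(x',2\rho)\le2^{n+3}\eta .
\]
Also $\langle QPe,Pe\rangle\le\tr(QP)\le\eta$, so $\langle Qw,w\rangle\le2^{n+5}\eta$. If
$w\ne0$, then \eqref{eq:nondeg} for the projection $P+w\otimes w/|w|^2\in\PP_{k+1}$ gives
\[
\delta|w|^2\le|w|^2\tr(QP)+\langle Qw,w\rangle\le2^{n+6}\eta=\delta/4 .
\]
Hence $|w|\le\frac12$, and so $|P(x'-x)|\ge\frac12|x'-x|$. Every subset of $E_{P,i}$ of
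diameter at most $\frac1{2i}$ is thus a Lipschitz image of a subset of the range of $P$.
This shows that $\Sigma_0$ is $k$-rectifiable, and so is its subset $S^k_\ep(u)\cap D_2$.

\medskip
\textbf{Step 3} (Tangent maps). By Proposition \ref{prop:plane}, $\HH^k$-almost every
$x\in S^k_\ep(u)\cap D_2$ satisfies \eqref{eq:plane}. Fix such a point, and let $V$ be the
range of $P_x$. Let $v$ be a tangent map, say $u_{x,s_i}\rightharpoonup v$. These maps are
uniformly bounded and the Poisson kernel is integrable, so $u^e_{x,s_i}\to v^e$ pointwise
and in $L^2(B_1^+)$. By \eqref{eq:Wsum} and \eqref{eq:plane}, the quantity
\eqref{eq:scale} with $P=P_x$ and $s=s_i$ tends to zero. By Lemma \ref{lem:compact}, $v^e$
is boundary $k$-symmetric with respect to $V$. Hence $v$ is $k$-symmetric with respect
to $V$.

Suppose that $v$ were also invariant along a $k$-plane $V'\ne V$. Then $v^e$ would be
invariant along $V+V'$, and so boundary $(k+1)$-symmetric. Then $u$ would be
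$(k+1,\ep)$-symmetric on $D_{s_i}(x)$ for large $i$, contrary to $x\in S^k_\ep(u)$. Since a
tangent map exists, $V$ is unique.

\medskip
\textbf{Step 4} (Conclusion). Let $x_0\in D_8$ and $s=(8-|x_0|)/8$. The map $u_{x_0,s}$ is
a stationary $1/2$-harmonic map in $D_8$ with energy less than $s^{1-n}\La$. Since
$s\le1$,
\[
S^k_\ep(u)\cap D_{2s}(x_0)\subset x_0+s\big(S^k_\ep(u_{x_0,s})\cap D_2\big).
\]
So Steps 1--3 apply near every point of $D_8$. This completes the proof of (2), and proves
(3) and (4) for $S^k_\ep(u)$. Both (3) and (4) pass to the countable union
$S^k(u)=\bigcup_{i\ge1}S^k_{1/i}(u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} \textsc{J. Azzam and X. Tolsa}, \emph{Characterization of $n$-rectifiability
in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015),
1371--1412.

\bibitem{CS} \textsc{L. Caffarelli and L. Silvestre}, \emph{An extension problem related to
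the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007),
1245--1260.

\bibitem{CN} \textsc{J. Cheeger and A. Naber}, \emph{Quantitative stratification and the
regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. \textbf{66}
(2013), 965--990.

\bibitem{Co} \textsc{M. H. M. Costa}, \emph{A new entropy power inequality}, IEEE Trans.
Inform. Theory \textbf{31} (1985), 751--760.

\bibitem{CT} \textsc{T. M. Cover and J. A. Thomas}, \emph{Elements of Information Theory},
2nd ed., Wiley, 2006.

\bibitem{DR} \textsc{F. Da Lio and T. Rivi\`ere}, \emph{Three-term commutator estimates and
the regularity of $1/2$-harmonic maps into spheres}, Anal. PDE \textbf{4} (2011), 149--190.

\bibitem{DV} \textsc{P. De Donato and D. Valtorta}, \emph{Reifenberg theorem:
generalizations and applications}, arXiv:2612.21560.

\bibitem{Du} \textsc{R. Durrett}, \emph{Probability: Theory and Examples}, 5th ed.,
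Cambridge University Press, 2019.

\bibitem{ENV} \textsc{N. Edelen, A. Naber and D. Valtorta}, \emph{Quantitative Reifenberg
theorem for measures}, arXiv:1612.08052.

\bibitem{EM} \textsc{A. El Alaoui and A. Montanari}, \emph{An information-theoretic view of
stochastic localization}, IEEE Trans. Inform. Theory \textbf{68} (2022), 7423--7426;
arXiv:2109.00709.

\bibitem{El} \textsc{R. Eldan}, \emph{Thin shell implies spectral gap up to polylog via a
stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{GJWXZ} \textsc{C.-Y. Guo, G.-C. Jiang, C. Wang, C.-L. Xiang and G.-F. Zheng},
\emph{Quantitative stratification and global regularity for $1/2$-harmonic mappings},
arXiv preprint, March 2026.

\bibitem{HXZ} \textsc{Y. He, C.-L. Xiang and G.-F. Zheng}, \emph{Optimal first order global
regularity for fractional harmonic maps into spheres}, arXiv:2611.19817.

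\bibitem{MP} \textsc{V. Millot and M. Pegon}, \emph{Minimizing $1/2$-harmonic maps into
spheres}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 55.

\bibitem{MPS} \textsc{V. Millot, M. Pegon and A. Schikorra}, \emph{Partial regularity for
fractional harmonic maps into spheres}, Arch. Ration. Mech. Anal. \textbf{242} (2021),
747--825.

\bibitem{MS} \textsc{V. Millot and Y. Sire}, \emph{On a fractional Ginzburg-Landau equation
and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. \textbf{215} (2015),
125--210.

\bibitem{Mis} \textsc{M. Mi\'skiewicz}, \emph{Discrete Reifenberg-type theorem}, Ann. Acad.
Sci. Fenn. Math. \textbf{43} (2018), 3--19.

\bibitem{NV17} \textsc{A. Naber and D. Valtorta}, \emph{Rectifiable-Reifenberg and the
regularity of stationary and minimizing harmonic maps}, Ann. of Math. (2) \textbf{185}
(2017), 131--227.

\bibitem{NV18} \textsc{A. Naber and D. Valtorta}, \emph{Stratification for the singular set
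of approximate harmonic maps}, Math. Z. \textbf{290} (2018), 1415--1455.

\bibitem{Vi} \textsc{C. Villani}, \emph{A short proof of the ``concavity of entropy
power''}, IEEE Trans. Inform. Theory \textbf{46} (2000), 1695--1696.

\bibitem{WV} \textsc{Y. Wu and S. Verd\'u}, \emph{MMSE dimension}, IEEE Trans. Inform.
Theory \textbf{57} (2011), 4857--4879.

\end{thebibliography}
\end{document}
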